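\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Shocks and walls: the vanishing-viscosity limit of a theory of
continuum dislocation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Limkumnerd and Sethna mapped smooth one-dimensional dislocation dynamics
with glide and climb onto Burgers equation. We prove three results that
hold after singularities have formed. (1)~With an artificial viscosity
$\eps$, the full plastic distortion tensor converges as $\eps\to0$, for all
smooth periodic data and all times; we give the limit in closed form.
(2)~Except at critical values of the initial energy, a Burgers shock can
carry a wall only if it is a local maximum of the energy density. Stress
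jumps at such walls survive the limit, and viscous stress gradients reach
the order $\eps^{-1/2}$ and no more. (3)~We derive the late-time profile with
explicit coefficients, correcting a proposed normalization, and show that in
single slip the dislocation density obeys a bound independent of the data.
\end{abstract}

\maketitle

Dislocations in a deformed crystal gather into walls. Roy and
Acharya~\cite{Roy} proposed a continuum law in which the dislocations at a
point share one velocity, and Limkumnerd and Sethna found that it forms
walls in finite time~\cite{LS06}. They then showed that in one dimension the
gradient of the elastic energy density obeys Burgers equation~\cite{LS08}.
From its shocks they predicted stress jumps at walls, cusps in the energy,
and the absence of walls in single slip.
That mapping, however, is derived for smooth solutions. At a wall the
equation of motion multiplies a step by a $\delta$-function, and it must be
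regularized. Later work has discussed viscosity applied directly to Burgers
equation~\cite{Swan}, or has simulated the regularized
theory~\cite{Choi,Thesis,Chen}. In two-dimensional simulations of a related
law, the solutions failed to converge as the viscosity was
removed~\cite{Choi}. We know of no convergence theorem past wall formation,
even in one dimension. Does the regularized theory have a limit, and is it
the one that Burgers equation suggests? Our answer has three parts.

(1)~{\em The limit.}
It exists for all time, with no restriction on the size of the data. The
energy follows Burgers dynamics, and every component of the distortion is
given by a construction on the graph of the initial energy.

(2)~{\em Walls and stress jumps.}
Shocks and walls are not the same thing: dislocations pass through a shock
unless the force changes sign across it. Where a wall forms we find its
strength exactly. Viscosity neither splits it nor removes its stress jump.

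(3)~{\em Late times and single slip.}
The $t^{-1/2}$ profile seen numerically in Ref.~\cite{LS08} follows from the
solution, with coefficients fixed by the data at the energy minimum. With
one active component no wall ever forms.

We will state the limit as a theorem and prove it in four steps, using a
family of entropies built from Gaussian averages. We will then read off
(2) and~(3), and close by marking where the results stop.

Let the plastic distortion depend on $z$ alone, and collect its six evolving
components $\beta^{\rm P}_{xj},\beta^{\rm P}_{yj}$ into a vector $\beta$.
Up to signs, $\partial_z\beta$ lists the components of the Nye dislocation
density. The stress is $-C\beta$, and the energy density is
$\frac12\beta\cdot C\beta=\frac12|u|^2$, where $u=C^{1/2}\beta$. Here $C$ is
the tensor $\bar C$ of Ref.~\cite{LS08}; we use only that it is symmetric
and positive semidefinite. With equal, constant mobilities for glide and
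climb, and a viscosity $0<\eps\le1$, the equation of motion is
\begin{equation}\label{E:EOM}
 \partial_t\beta^\eps+\tfrac12\F^\eps\,\partial_z\beta^\eps
 =\eps\,\partial_z^2\beta^\eps ,\qquad \F^\eps=\partial_z\E^\eps ,
\end{equation}
with $\E^\eps=\frac12|u^\eps|^2$. At $\eps=0$ this is equation~6 of
Ref.~\cite{LS08} with $\lambda=0$. The initial distortion $\beta_0$ is
smooth, has period $L$, and does not depend on $\eps$. Its energy density is
$\E_0$. Define
\begin{equation}\label{E:HL}
 \E(z,t)=\min_y\Big[\E_0(y)+\frac{(z-y)^2}{2t}\Big],
\end{equation}
the Hopf--Lax formula, and put $\F=\partial_z\E$. Wherever $\F(z,t)$ exists,
define
\begin{equation}\label{E:Y}
 Y(z,t)=\begin{cases}
 \sup\{y<z:\E_0(y)\le\E(z,t)\}, & \F>0,\\
 z, & \F=0,\\
 \inf\{y>z:\E_0(y)\le\E(z,t)\}, & \F<0 .
 \end{cases}
\end{equation}
In words, one walks from $z$ in the direction of falling $\E$ until the
{\em initial} energy has dropped to $\E(z,t)$.

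{\bf Theorem.} {\em Equation~\ref{E:EOM} has a unique global smooth
solution. As $\eps\to0$, $\E^\eps\to\E$ uniformly on bounded time intervals,
and $\F^\eps\to\F$ in $L^p_{\rm loc}$ for all $p<\infty$. For every $t>0$
and almost every $z$,}
\begin{equation}\label{E:Limit}
 \beta^\eps(z,t)\longrightarrow\beta(z,t)=\beta_0\big(Y(z,t)\big).
\end{equation}

The obstacle is that equation~\ref{E:EOM} does not map onto the viscous
Burgers equation. Put $N=\sqrt\eps\,\partial_zu^\eps$. Contracting with
$C\beta^\eps$ gives
\begin{equation}\label{E:Energy}
 \partial_t\E^\eps+\tfrac12(\F^\eps)^2=\eps\,\partial_z\F^\eps-|N|^2 ,
\end{equation}
and we shall see that the sink $|N|^2$ reaches order one when a stress jump
forms. Differentiating equations~\ref{E:Energy} and~\ref{E:EOM}, we get a
closed system:
\begin{equation}\label{E:System}
\begin{split}
 \partial_t\F^\eps+\partial_z\big[\tfrac12(\F^\eps)^2+|N|^2\big]
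   &=\eps\,\partial_z^2\F^\eps,\\
 \partial_tN+\partial_z\big[\tfrac12\F^\eps N\big]&=\eps\,\partial_z^2N .
\end{split}
\end{equation}
Without $|N|^2$, its inviscid form is the triangular system of
Korchinski~\cite{Korchinski} and of Tan, Zhang and Zheng~\cite{Tan}, whose
Riemann problem has $\delta$-shocks. With $|N|^2$ and scalar $N$, it is a
quadratic system of the kind treated by invariant regions and compensated
compactness in Refs.~\cite{Rubino,ChenKan}. Those limits would not determine
$\beta$, which lives at order $\sqrt\eps$ in $N$.

{\em Uniform bounds.}
Standard parabolic theory gives a unique local smooth solution, which
continues as long as $\beta^\eps$ and $\partial_z\beta^\eps$ stay bounded.
Let $\xi$ be a standard Gaussian vector, and let $\avg{\cdot}$ denote the
average over $\xi$. For an integer $n\ge2$ put
\begin{equation}
 W=\F^\eps+\kappa_n\,N\cdot\xi,\qquad \kappa_n=2/\sqrt{n-1}.
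\end{equation}
By equation~\ref{E:System},
$\partial_tW+\partial_z(\frac12\F^\eps W+|N|^2)=\eps\,\partial_z^2W$.
Let $g$ be a $C^2$ function with $wg'(w)=ng(w)$. Multiplying by $g'(W)$
gives
\begin{multline*}
 \partial_tg+\partial_z(\tfrac12\F^\eps g)
 +\tfrac{n-1}{2}\,g\,\partial_z\F^\eps+2g'\,N\cdot\partial_zN\\
 =\eps\,\partial_z^2g-\eps\,g''(\partial_zW)^2 .
\end{multline*}
Gaussian integration by parts gives
$\avg{g\,\partial_zN\cdot\xi}=\kappa_n\avg{g'}\,N\cdot\partial_zN$.
By our choice of $\kappa_n$, the last two terms on the left therefore
average to $\frac{n-1}{2}\avg{g\,\partial_zW}$. This is a total derivative,
since $wg/(n+1)$ is a primitive of $g$. Hence
\begin{multline}\label{E:Entropy}
 \partial_t\avg{g}+\partial_z\Big[\tfrac12\F^\eps\avg{g}
 +\frac{n-1}{2(n+1)}\avg{Wg}\Big]\\
 =\eps\,\partial_z^2\avg{g}-\eps\avg{g''(\partial_zW)^2}.
\end{multline}

Take $g=W^n$ with $n$ even. The integral of $\avg{W^n}$ over a period then
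cannot increase. With $m_n=\kappa_n[(n-1)!!]^{1/n}$, the binomial expansion
and Minkowski's inequality give
\begin{equation*}
 \max\big(|\F^\eps|,m_n|N|\big)\le\avg{W^n}^{1/n}\le|\F^\eps|+m_n|N| .
\end{equation*}
Since $m_n\to2/\sqrt e$, letting $n\to\infty$ yields
\begin{equation}\label{E:Bound}
 |\F^\eps|\le K,\qquad |N|\le\tfrac12\sqrt e\,K ,
\end{equation}
where $K=\max_z(|\E_0'|+2|u_0'|/\sqrt e)$.

The maximum principle bounds $\beta^\eps$. Each component $\rho$ of
$\partial_z\beta^\eps$ obeys
$\partial_t\rho+\frac12\partial_z(\F^\eps\rho)=\eps\,\partial_z^2\rho$.
As $\F^\eps$ is bounded, Duhamel's formula bounds $\rho$ on finite time
intervals, so the solution is global. The same equation shows that
$\int|\rho|\,dz$ cannot increase. Thus $\int|N|\,dz=O(\sqrt\eps)$, and by
equation~\ref{E:Bound}, $N\to0$ in every $L^p$ with $p<\infty$, uniformly
in time.

{\em Convergence of the energy.}
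For $g=W^2$, equation~\ref{E:Entropy} reads
\begin{multline}\label{E:Quadratic}
 \partial_t\big[\tfrac12(\F^\eps)^2+2|N|^2\big]
 +\partial_z\big[\tfrac13(\F^\eps)^3+2\F^\eps|N|^2\big]\\
 =\eps\,\partial_z^2\big[\tfrac12(\F^\eps)^2+2|N|^2\big]-\mathcal D ,
\end{multline}
with $\mathcal D=\eps(\partial_z\F^\eps)^2+4\eps|\partial_zN|^2$.
Integration bounds $\mathcal D$ in $L^1$, so the right side of
equation~\ref{E:Energy} tends to zero in $L^2_{\rm loc}$. The functions
$\E^\eps$ are uniformly Lipschitz in $z$, with time derivatives bounded in
$L^2_{\rm loc}$. They are therefore equicontinuous, and a subsequence
converges uniformly on bounded time intervals.

We next apply Tartar's compactness argument~\cite{Tartar}. By
equation~\ref{E:System},
$\partial_t\F^\eps+\frac12\partial_z(\F^\eps)^2\to0$ in $H^{-1}_{\rm loc}$.
By equation~\ref{E:Quadratic},
$\frac12\partial_t(\F^\eps)^2+\frac13\partial_z(\F^\eps)^3$ equals
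$-\mathcal D$ plus terms that tend to zero in $H^{-1}_{\rm loc}$. It is also
bounded in $W^{-1,\infty}$, so Murat's lemma~\cite{Murat} makes it
precompact in $H^{-1}_{\rm loc}$. The div--curl lemma for these two pairs
says that the Young measure $\nu$ of $\F^\eps$ satisfies
\begin{equation*}
 \iint\Big[\frac{(p-q)(p^3-q^3)}{3}-\frac{(p^2-q^2)^2}{4}\Big]
 d\nu(p)\,d\nu(q)=0 .
\end{equation*}
The bracket equals $(p-q)^4/12$. So $\nu$ is a point mass, and $\F^\eps$
converges strongly along a subsequence. Its limit $f$ obeys
\begin{equation}\label{E:OneEntropy}
 \partial_tf+\tfrac12\partial_zf^2=0,\qquad
 \tfrac12\partial_tf^2+\tfrac13\partial_zf^3\le0 .
\end{equation}
Panov~\cite{Panov} and De~Lellis, Otto and Westdickenberg~\cite{DOW} proved
that a bounded distributional solution of~\ref{E:OneEntropy} is an entropy
solution of Burgers equation. Equivalently, its potential is a viscosity
solution of $\partial_t\E+\frac12(\partial_z\E)^2=0$. The only such solution
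with data $\E_0$ is equation~\ref{E:HL}~\cite{Evans}. The limits are thus
$\E$ and $\F$, and the whole family converges.

{\em Backward paths.}
Strong convergence of $\F^\eps$ does not yet control $\beta^\eps$, because
dislocations could collect in thin layers where $\F^\eps$ is far from $\F$.
The stability theory for transport by discontinuous velocities~\cite{BJ}
would need a uniform upper bound on $\partial_z\F^\eps$, which we do not
have. Instead we pair an entropy with the adjoint equation, in the spirit of
Evans' adjoint method~\cite{Adjoint} and Bony's interaction
functional~\cite{Bony}.

Fix $z$ and $T>0$, let $B$ be a Brownian motion, and run a path backward in
time:
\begin{equation}
 X_t=z-\tfrac12\int_t^T\F^\eps(X_s,s)\,ds+\sqrt{2\eps}\,B_{T-t}.
\end{equation}
It\^o's formula, with equations~\ref{E:EOM} and~\ref{E:Energy}, gives for
$s<t$
\begin{gather}
 \beta^\eps(z,T)=\Ex\,\beta_0(X_0),\label{E:FK}\\
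 \E^\eps(X_s,s)-\E^\eps(X_t,t)=\int_s^t|N|^2(X_r,r)\,dr+M ,\label{E:Ito}
\end{gather}
where $\Ex M=0$ and $\Ex M^2\le2\eps K^2T$. We must show that
$X_0\to Y(z,T)$ in probability.

Let $U\subset\mathbb R\times(0,T)$ be an open set on which $\F\ge0$ almost
everywhere, and let $\chi\ge0$ be a smooth function with compact support in
$U$. Write $w_-=\max(-w,0)$. Take $n=3$, $\eta=\avg{W_-^3}$ and
$R=\frac14\avg{W_-^4}$. Equation~\ref{E:Entropy} gives
\begin{equation*}
 \partial_t\eta+\partial_x\big(\tfrac12\F^\eps\eta-R\big)
 \le\eps\,\partial_x^2\eta ,
\end{equation*}
so this entropy always drifts to the left relative to the dislocations.
The distribution function $\Theta(x,t)={\rm Prob}(X_t\le x)$ obeys
\begin{equation*}
 \partial_t\Theta+\tfrac12\F^\eps\partial_x\Theta+\eps\,\partial_x^2\Theta=0 .
\end{equation*}
Multiply the inequality by $\chi\Theta$ and integrate by parts over $x$ and
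$t$. The terms proportional to $\chi\eta$ cancel, leaving
\begin{multline}\label{E:Interaction}
 \iint\chi R\,\partial_x\Theta\le
 2\eps\iint\eta\,\partial_x\chi\,\partial_x\Theta
 -\iint\Theta R\,\partial_x\chi\\
 +\iint\Theta\,\eta\,\big(\partial_t\chi+\tfrac12\F^\eps\partial_x\chi
 +\eps\,\partial_x^2\chi\big).
\end{multline}
The first term on the right is $O(\eps)$, because $\eta$ is bounded and
$\partial_x\Theta$ is a probability density. The others tend to zero:
$0\le\Theta\le1$, and $\eta,R\to0$ in $L^1$ on the support of $\chi$, since
there $\F^\eps\to\F\ge0$ and $N\to0$.

Now $R$ is a continuous function of $(\F^\eps,N)$ that vanishes only if
$N=0$ and $\F^\eps\ge0$. On the bounded set~\ref{E:Bound}, for every
$\delta>0$ there is thus a constant $C_\delta$ with
$|N|^2+\F^\eps_-\le\delta+C_\delta R$. We conclude that
\begin{equation}\label{E:Key}
 \Ex\int_0^T\big[\chi\,(|N|^2+\F^\eps_-)\big](X_t,t)\,dt\longrightarrow0 .
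\end{equation}
By reflection in $z$, the same holds where $\F\le0$, with the positive part
of $\F^\eps$ in place of $\F^\eps_-$. Note that $U$ may contain shocks.

{\em The limiting paths.}
We recall some properties of equation~\ref{E:HL}. The energy $\E$ is
non-increasing in $t$. Each minimizer $y$ satisfies $(z-y)/t=\E_0'(y)$. The
left and right limits $\F_l\ge\F_r$ of $\F$ are the largest and smallest
values of $(z-y)/t$ among the minimizers. Limits of minimizers are
minimizers, so the disjoint sets
\begin{equation*}
 U_>=\{\F_r>0\},\qquad U_<=\{\F_l<0\}
\end{equation*}
are open. Call a point with $\F_l>0>\F_r$ a {\em peak}, and call a level $h$
{\em regular} if it is not a critical value of $\E_0$. If $\E(z,t)$ is
regular, then $y=z$ is not a minimizer. Hence $\E(z,t)<\E_0(z)$, and the
point $(z,t)$ lies in $U_>$, lies in $U_<$, or is a peak.

The path $X$ differs from a $K/2$-Lipschitz path by $\sqrt{2\eps}\,B$. Its
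laws are therefore tight, and any limit law is carried by Lipschitz paths
$x(t)$ with $x(T)=z$. Almost surely these obey two rules.

(a)~While the path is in $U_>$ or $U_<$, the energy $\E(x(t),t)$ is locally
constant.

(b)~While the path is in an open set on which $\F=0$ almost everywhere,
$x(t)$ is locally constant.

To see this, take a rectangle $I\times[s,t]$ with rational corners, $I$ open
and $0<s<t<T$, whose closure lies in the set in question. Choose $\chi=1$ on
it. Consider the event that the path stays in $I$ during $[s,t]$. On this
event, equations~\ref{E:Ito} and~\ref{E:Key} show that the increment of
$\E^\eps$ tends to zero in mean. In case~(b), both versions of
equation~\ref{E:Key} apply, and they show the same for the increment of $X$.
The event is open in path space and $\E^\eps\to\E$ uniformly, so the
increment vanishes on this event under the limit law. There are only
countably many rectangles.

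Suppose that $(z,T)\in U_>$ and that $h=\E(z,T)$ is regular. Let $(t_1,T]$
be the maximal interval on which the path stays in $U_>$. By~(a), the energy
along the path equals $h$ on $[t_1,T]$. If $t_1>0$, the point $(x_1,t_1)$,
with $x_1=x(t_1)$, lies in neither open set, so it is a peak. For $t>t_1$ we
then have $\E(x,t)\le\E(x,t_1)<h$ for $x\ne x_1$ near $x_1$. We also have
$\E(x_1,t)<h$, because the minimizers at $(x_1,t_1)$ differ from $x_1$. This
contradicts $\E(x(t),t)=h$. Hence $t_1=0$.

It follows that $\E_0(x(t))>h$ for $t>0$, and that $\E_0(x(0))=h$. Thus
$x(0)$ is an endpoint of the {\em hill} $(a,b)$, by which we mean the
component of $\{\E_0>h\}$ that contains $z$. As $t\to0$, the minimizers at
$(x(t),t)$ tend to $x(0)$ and have $\E_0'>0$. Since $\E_0'(b)<0$, we get
$x(0)=a=Y(z,T)$. In $U_<$ we likewise get $x(0)=b=Y(z,T)$.

This covers almost every $z$ outside the closed set
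$P=\{z:\E(z,T)=\E_0(z)\}$. Indeed, where $\F(z,T)$ exists it vanishes exactly
on $P$. Where it exists and does not vanish, $\E(\cdot,T)$ is locally
bi-Lipschitz, and by Sard's theorem the critical values of $\E_0$ form a
null set. Note also that these paths avoid $P$ for $t>0$, since
$\E_0(x(t))>\E(x(t),t)\ge\E(x(t),T)$.

It remains to treat $P$. If an open interval $I$ lies in $P$, then $\E$ is
independent of time on $I\times(0,T)$. There $\F=0$, and~(b) gives $x(0)=z$.
Finally, let $z$ be any point of $P$ other than the countably many endpoints
of its complementary intervals. On each side, $z$ is approached either by
interior points of $P$ or by complementary intervals that shrink to $z$.
Either way there are points on both sides of $z$, already treated, whose
paths end arbitrarily close to $z$. Paths driven by the same $B$ cannot
cross, so $X_0\to z$. Equation~\ref{E:FK} now gives equation~\ref{E:Limit},
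and the theorem is proved.

We turn to the walls, which are the jumps of $\beta$. The map $Y(\cdot,t)$
is non-decreasing, again because paths cannot cross, and a wall requires a
jump in $Y$. It holds all the dislocations that began in the interval that
$Y$ skips. Since $\E_0(Y)=\E$, the energy is the same on its two sides.

At a regular level, the endpoints $a$ and $b$ of the hill depend smoothly on
$h$. In $U_>$ and $U_<$ the map $Y$ is therefore continuous, and
differentiating $\E_0(Y)=\E$ gives
\begin{equation}\label{E:Density}
 \partial_z\beta=\F\,\beta_0'(Y)/\E_0'(Y).
\end{equation}
A shock with $\F_l\F_r>0$ on a regular level thus carries a cusp in the
energy and a finite jump in the dislocation density, but no wall. At a peak
on a regular level, $Y$ jumps from $a$ to $b$, and the wall has strength
\begin{equation}\label{E:Jump}
 [\beta]=\beta_0(b)-\beta_0(a),
\end{equation}
with stress jump $-C[\beta]$. The wall has swallowed exactly one hill of the
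initial energy. The sign condition $\F_l>0>\F_r$ agrees with the one known
for the Riemann problem of the triangular system~\cite{Korchinski,Tan}.

Such peaks occur for every non-constant $\E_0$. The maximum of $\E(\cdot,t)$
falls continuously from $\max\E_0$ toward $\min\E_0$, so it passes through
regular levels, and there it must be a peak. Walls other than these can sit
only on critical levels. For example, suppose that $(z,t)\in U_>$ lies at the
level $h$ of a strict local minimum $y_*<z$ of $\E_0$, with $\E_0>h$ on
$(y_*,z]$. By equation~\ref{E:Y}, $Y$ then jumps at $z$, whether or not $\E$
has a cusp there.

Limkumnerd and Sethna raised the concern that a wall with a stress jump
might split in order to lower its energy~\cite{LS08}. The midpoint of the
chord from $u_0(a)$ to $u_0(b)$ does have the lower energy $h-|[u]|^2/8$.
But $\E^\eps$ converges {\em uniformly}, so the energy is $h+o(1)$ throughout
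the viscous wall. Its profile goes around the constant-energy sphere and
never visits the middle of the chord. Moreover, equation~\ref{E:Bound} gives
\begin{equation}\label{E:Width}
 |\partial_zu^\eps|\le\tfrac12\sqrt e\,K\,\eps^{-1/2}.
\end{equation}
A wall with a stress jump thus has width at least of order $\sqrt\eps$, far
more than the width $\eps$ of a viscous Burgers shock.

The exponent in equation~\ref{E:Width} is sharp. Let $(z,T)$ be a peak on a
regular level $h$, with $[u]\ne0$. By continuity we can choose $z_\eps\to z$
with $u^\eps(z_\eps,T)$ equidistant from $u_0(a)$ and $u_0(b)$. Start the
path at $z_\eps$. Since paths cannot cross, any limit law $\pi$ of $X_0$ is
carried by $[a,b]$. By equation~\ref{E:FK}, $\int u_0\,d\pi$ is equidistant
from $u_0(a)$ and $u_0(b)$ and has energy $h$. If $\pi$ were carried by
$\{a,b\}$, this mean would be the midpoint of the chord, whose energy is
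less than $h$. So $\pi$ gives weight to the open hill, and along the chosen
subsequence equation~\ref{E:Ito} yields
\begin{equation*}
 \Ex\int_0^T|N|^2\,dt\longrightarrow\int\E_0\,d\pi-h>0 .
\end{equation*}
The supremum of $|N|$ up to time $T$ therefore stays bounded away from zero.

What happens at late times? Suppose that $\E_0$ attains its minimum
$\E_{\min}$ once per period, at $z_0$, with $k=\E_0''(z_0)>0$. Since
$\E\le\E_{\min}+L^2/8t$, for large $t$ all minimizers in
equation~\ref{E:HL} lie near $z_0$ or its translates. Those near $z_0$ give
the smooth convex branch
\begin{equation}\label{E:LateE}
 \E=\E_{\min}+\frac{(z-z_0)^2}{2t}\,\big[1+O(t^{-1})\big].
\end{equation}
Neighboring branches cross once, in a peak at $z_0+L/2+O(t^{-1})$, and all
levels slightly above $\E_{\min}$ are regular. So one peak per period
survives, as seen in the simulations of Ref.~\cite{LS06}. In the cell around
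$z_0$, solving $\E_0(Y)=\E$ gives $Y-z_0=(z-z_0)/\sqrt{kt}+O(t^{-1})$. Hence
\begin{equation}\label{E:Late}
\begin{gathered}
 \beta=\gamma+\alpha\,\frac{z-z_0}{\sqrt t}+O(t^{-1}),\\
 \gamma=\beta_0(z_0),\qquad \alpha=\beta_0'(z_0)/\sqrt k .
\end{gathered}
\end{equation}
The surviving stress jump is $L\,C\alpha/\sqrt t+O(t^{-1})$.

This proves the form found numerically in Ref.~\cite{LS08}, along with two
of the three relations proposed there: $\alpha\cdot C\gamma=0$ and
$\gamma\cdot C\gamma=2\E_{\min}$. The third, $\alpha\cdot C\alpha=1$, must be
replaced by
\begin{equation}
 \alpha\cdot C\alpha=1-\gamma\cdot C\beta_0''(z_0)/k ,
\end{equation}
which follows from $k=\beta_0'\cdot C\beta_0'+\beta_0\cdot C\beta_0''$ at
$z_0$. The reason is that the $O(t^{-1})$ term in $\beta$ contributes to
equation~\ref{E:LateE} at the same order as $\alpha$ does. For example,
$u_0=(r+\cos z,\sin z)$ with $r>0$ has $k=r$ and $\alpha\cdot C\alpha=1/r$,
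which can be any positive number.

In single slip only one component of $\beta$ is present, and
$\E=c\beta^2/2$ with $c>0$. Between $z$ and $Y$ the initial energy is
positive, so $\beta_0$ keeps its sign there. Equation~\ref{E:Limit} becomes
\begin{equation}
 \beta(z,t)={\rm sgn}\big(\beta_0(z)\big)\sqrt{2\E(z,t)/c}\,.
\end{equation}
This is continuous, because $\E$ vanishes wherever $\beta_0$ does. In
equation~\ref{E:Jump}, the dislocations that reach a peak cancel exactly. At
a minimizer $y$ we have $\E=\E_0(y)+t\F^2/2\ge t\F^2/2$, and hence
\begin{equation}
 |\partial_z\beta|\le1/\sqrt{ct}
\end{equation}
for all initial data. The density $\F/(c\beta)$ jumps at shocks, but it
never concentrates.

How far do these results reach, and what do they leave open?

(1)~{\em The limit.}
The theorem concerns one dimension, constant mobility, and a second-order
viscosity common to all components. It gives no rate of convergence. It does
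not cover the fourth-order viscosity of Refs.~\cite{LS06,Choi}, or the
mobility inversely proportional to density used in Refs.~\cite{Choi,Chen}.
It therefore does not conflict with the non-convergence reported in two
dimensions.

(2)~{\em Walls and stress jumps.}
The glide-only law of Ref.~\cite{LS08} removes the trace of the current.
This changes nothing if $s=\beta^{\rm P}_{xx}+\beta^{\rm P}_{yy}$ is
initially constant, and our results then hold for that law as well.
Otherwise there is a real obstruction. The variable $s$ moves at one third
of the speed of the other components. In an isotropic crystal the energy is
a multiple of $s^2$ plus a part independent of $s$. Let $q$ and $p$ be the
gradients of these two parts. Smooth inviscid solutions obey
\begin{equation*}
\begin{split}
 \partial_tp+\tfrac12\partial_z[(p+q)p]&=0,\\
 \partial_tq+\tfrac16\partial_z[(p+q)q]&=0 .
\end{split}
\end{equation*}
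The discriminant of the flux Jacobian is $[(5p+q)^2+12pq]/36$, which is
negative near the line $q=-5p$, $p\ne0$. The characteristic speeds are
complex there, so the general glide-only law is not hyperbolic.

(3)~{\em Late times and single slip.}
Equation~\ref{E:Late} needs a non-degenerate minimum, and it describes a
periodic sample after coarsening has ended. The single-slip bound applies to
profiles that vary in one direction. In two dimensions the stress is
non-local, and we have not proved the absence of walls there.

The Burgers mapping thus survives the formation of singularities, although
viscosity adds a term to it that does not become uniformly small. In one
dimension the residual stress jumps and the continuity of the energy are now
theorems about the regularized dynamics. The position and dislocation
content of every wall, at every time, can be read off from the initial
state.

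\end{document}
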